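\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\newtheorem{lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Radial Density via the Poisson Kernel]{Radial Density in Apollonian
Packings\\ via the Poisson Kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Push a circle $C_0$ of an Apollonian circle packing a distance $\eps$ into the
packing. How much of the displaced circle is covered by the disks that touch
$C_0$? Athreya, Cobeli and Zaharescu showed, by equidistribution on the modular
surface, that the proportion tends to $3/\pi$. We give a short elementary proof.
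The covered length is exactly the integral of a counting function evaluated at
the Poisson kernel, and this function counts primitive lattice points in a plane
region. The same argument gives the limit $\frac{\sqrt3}{2V_T}=0.853\dots$ for
Soddy sphere packings.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Apollonian circle packings (ACPs) can be approached through arithmetic, as in
\cite{GLMWY,Sarnak}, or through homogeneous dynamics, as in \cite{KO}. Athreya,
Cobeli and Zaharescu \cite{ACZ} took the second route to a geometric question:
\emph{how likely is a random point at distance $\eps$ from a circle $C_0$ of the
packing to lie in a disk tangent to $C_0$?} They found the limit $3/\pi$ for
every packing and every $C_0$, and an analogous constant for Soddy sphere
packings (SSPs). For the real axis in the Farey--Ford packing they also gave an
elementary proof, by summing chord lengths; on the error term in that case see
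also \cite{KLetter,MS}. For a general packing their argument, the only one we
know, rests on equidistribution theorems of Eskin--McMullen \cite{EM} and
Shah \cite{Shah}.

We show that no dynamics is needed, and that no chord length has to be computed.
Slide the tangent disks along $C_0$ until they all touch it at one point. This
does not change the lengths they cut from the displaced circle $C_\eps$, and it
turns these pieces into superlevel sets of a single Poisson kernel $K_\eps$. The
covered length is therefore
\[
 \int_{C_\eps}N\bigl(K_\eps(z)\bigr)\,|dz|,
\]
where $N(T)$ counts the tangent disks of curvature up to about $2T$. The density
of coprime pairs gives $N(T)\sim 3T/\pi^2$ per unit length of $C_0$, and the
mass of $K_\eps$ tends to $\pi$. The product of these two constants is $3/\pi$.
In this way we prove all four main theorems of \cite{ACZ}. We do not revisit the
rates for the Farey--Ford packing, or the remark on curves in spheres, given
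there.

The ingredients have a history. That horocycles are level curves of the Poisson
kernel is classical. Sarnak \cite{Sarnak} observed that the curvatures of circles
tangent to $C_0$ are values of a shifted quadratic form; see also Kocik
\cite{Kocik} and, for spheres, Kontorovich \cite{KSoddy}. The descriptions of
Ford circles and spheres in Lemmas~\ref{lem:ford} and~\ref{lem:ford3} are known;
see Northshield \cite{North}, whose maximality argument we follow.
Lemma~\ref{lem:count} is a special case of a theorem of Rudnick and Zhang
\cite[Theorem~3.1]{RZ}, proved there with automorphic forms. We prove all three
lemmas directly. Finally, averages over large circles were related to counting
functions by Veech \cite{Veech} and Eskin--Masur \cite{EMa}, who deduce counting
from equidistribution. Our identity is a relation of that kind, used in the
opposite direction.

\subsection{Apollonian Circle Packings}
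An ACP $\p$ is grown from three mutually tangent circles in $\C\cup\{\infty\}$ by
repeatedly adjoining the two circles tangent to a mutually tangent triple. Each
circle of $\p$ bounds an open \emph{disk}: its interior, its exterior if it is
the outer circle of a bounded packing, or a half-plane if it is a line. The
\emph{bend} of the disk is $1/r$, $-1/r$ or $0$ respectively, where $r$ is the
radius. We use only the basic properties of this construction (see
\cite[\S2]{CD}):
\begin{itemize}
\item[(P1)] the disks are pairwise disjoint;
\item[(P2)] every circle of $\p$ lies in a mutually tangent triple of $\p$, and
both circles tangent to such a triple belong to $\p$.
\end{itemize}

\subsection{Radial Density for Circle Packings}
Let $C_0$ be a circle or line of $\p$, with disk $D_0$ and bend $b_0$. Call the
disks of $\p$ tangent to $D_0$ the \emph{neighbors} of $C_0$, and let $\p_0$ be
their union. Let $n(\xi)$ be the unit normal at $\xi\in C_0$ pointing out of
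$D_0$. For $I\subset C_0$ put
\[
 I_\eps=\{\xi+\eps\, n(\xi):\xi\in I\},\qquad C_\eps=(C_0)_\eps .
\]
Throughout, $\eps>0$ is so small that $|b_0|\eps<1$. If $C_0$ has radius $r_0$,
then $C_\eps$ is the concentric circle of radius $r_0+\eps$, or $r_0-\eps$ for an
outer circle. If $C_0$ is a line, $C_\eps$ is a parallel line. We write $|\cdot|$
for length, and $\mu_\eps$ for normalized length on $C_\eps$ (for a line, on the
part of $C_\eps$ above a fixed bounded interval).

\begin{Theorem}[{\cite[Theorem 1.1]{ACZ}}]\label{thm:circle}
For every ACP and every $C_0$ in it,
\[
 \lim_{\eps\to0}\mu_\eps(\p_0)=\frac3\pi .
\]
More generally, $|\p_0\cap I_\eps|/|I_\eps|\to3/\pi$ for every measurable
$I\subset C_0$ with $0<|I|<\infty$.
\end{Theorem}

When $C_0$ is not a line, it can also be approached by tangent circles. Fix
$w_0\in C_0$. Let $\tilde C_\eps$ be the circle internally tangent to $C_0$ at
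$w_0$ with the same radius as $C_\eps$, and let $\tilde\mu_\eps$ be normalized
length on it. In \cite{ACZ} the point $w_0$ is a tangency point of the packing;
here it is arbitrary.

\begin{Theorem}[{\cite[Theorem 1.2]{ACZ}}]\label{thm:horo}
For every $w_0\in C_0$,
\[
 \lim_{\eps\to0}\tilde\mu_\eps(\p_0)=\frac3\pi .
\]
\end{Theorem}

Both theorems are proved in \S\ref{sec:general}, from two classical facts that
we prove in \S\ref{sec:ford}.

\subsection{Soddy Sphere Packings}
An SSP is grown in the same way from four mutually tangent spheres in
$\R^3\cup\{\infty\}$. Its balls are pairwise disjoint \cite{Boyd}, and (P2) holds
with quadruples in place of triples. Given a sphere or plane $S_0$ of the
packing, define $\p_0$ and $S_\eps$ as above, and let $\nu_\eps$ be normalized
area on $S_\eps$ (for a plane, above a fixed set of finite positive area). For a
sphere $S_0$, let $\tilde\nu_\eps$ be normalized area on the sphere that has the
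radius of $S_\eps$ and is internally tangent to $S_0$ at a fixed point. Write
$V_T$ for the volume of the regular ideal hyperbolic tetrahedron.

\begin{Theorem}[{\cite[Theorems 1.3 and 1.4]{ACZ}}]\label{thm:sphere}
For every SSP and every $S_0$ in it,
\[
 \lim_{\eps\to0}\nu_\eps(\p_0)=\frac{\sqrt3}{2V_T}.
\]
If $S_0$ is not a plane, then $\tilde\nu_\eps(\p_0)$ has the same limit.
\end{Theorem}

The proof is in \S\ref{sec:sphere}.

\section{The Farey--Ford Packing}\label{sec:ford}

\subsection{Ford Disks}
A primitive vector $(p,q)\in\Z^2$, taken up to sign, determines the \emph{Ford
disk}
\[
 F_{p,q}=\{z\in\C:|qz-p|^2<\operatorname{Im}z\}.
\]
For $q\ne0$ it has diameter $q^{-2}$ and rests on $\R$ at $p/q$, while $F_{1,0}$
is the half-plane $\operatorname{Im}z>1$. By Pythagoras, disks of diameters
$d,d'$ resting on $\R$ at $x,x'$ touch if $|x-x'|^2=dd'$ and overlap if
$|x-x'|^2<dd'$. Hence $F_u$ and $F_v$ touch whenever $u,v$ is a basis of $\Z^2$;
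this is also clear when one of them is the half-plane.

\begin{lemma}\label{lem:ford}
If the lower half-plane, $F_{1,0}$ and $F_{0,1}$ are disks of an ACP, then the
neighbors of $\R$ are exactly the Ford disks.
\end{lemma}

\begin{proof}
If $u,v$ is a basis and $F_u,F_v$ are in the packing, then $F_{u\pm v}$ touch
$\R$, $F_u$ and $F_v$, so they are in the packing by (P2). By Euclid's algorithm,
such steps lead from the standard basis to every primitive vector, up to sign.

Conversely, every neighbor overlaps a Ford disk, and so equals it by (P1).
Indeed, a half-plane overlaps $F_{1,0}$. A disk of diameter $d$ resting at $x$
overlaps $F_{p,q}$, $q\neq0$, as soon as $|qx-p|^2<d$. The pigeonhole principle
gives such a pair $(p,q)$, and removing a common factor preserves the inequality.
\end{proof}

\subsection{Number Theory}

\begin{lemma}\label{lem:prim}
Let $\Omega\subset\R^2$ be bounded, with boundary of measure zero. The number of
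primitive vectors in $R\Omega$, divided by $R^2$, tends to
$\frac6{\pi^2}\operatorname{area}(\Omega)$ as $R\to\infty$.
\end{lemma}

\begin{proof}
Let $a(R)R^2$ be the number of nonzero integer vectors in $R\Omega$. The function
$a$ vanishes near $0$, is bounded, and tends to $\operatorname{area}(\Omega)$ at
infinity. By M\"obius inversion the quotient in question is
$\sum_{k\ge1}\mu(k)k^{-2}a(R/k)$, which tends to
$\operatorname{area}(\Omega)/\zeta(2)$ by dominated convergence.
\end{proof}

\section{General Packings}\label{sec:general}

A neighbor that touches $C_0$ at $\infty$ is a half-plane which misses $C_\eps$
for small $\eps$, so we may ignore it. Let $D$ be a neighbor of bend $b$ touching
$C_0$ at $\xi\in\C$, and put $n=n(\xi)$. Whatever the signs of the bends,
\begin{equation}\label{eq:disks}
\begin{aligned}
 D&=\{z: b|z-\xi|^2<2\ip{z-\xi}{n}\},\\
 D_0&=\{z: b_0|z-\xi|^2<-2\ip{z-\xi}{n}\}.
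\end{aligned}
\end{equation}
The inversion $u=\iota_\xi(z)=(z-\xi)/|z-\xi|^2$ takes these disks to the
half-planes $\ip un>b/2$ and $\ip un<-b_0/2$. The strip between them has width
\[
 \kappa(D)=\tfrac12(b+b_0)>0 .
\]
Let $I\subset C_0$ be a bounded arc, possibly a whole circle. Let $\p_0(I)$ be
the union of the neighbors that touch $C_0$ in $I$, and let $N_I(T)$ be the
number of these with $\kappa(D)<T$.

\subsection{M\"obius Equivalence}

\begin{lemma}\label{lem:count}
$N_I(T)$ is finite, and $N_I(T)/T\to 3|I|/\pi^2$ as $T\to\infty$.
\end{lemma}

\begin{proof}
Take a mutually tangent triple $C_0,C_1,C_2$ in $\p$ and send $C_0\cap C_1$ to
$\infty$. The triple becomes two parallel lines and a circle between them, which
a similarity puts in the position of Lemma~\ref{lem:ford}. So there is a M\"obius
transformation $M$, taking the lower half-plane to $D_0$, such that the neighbors
of $C_0$ are the disks $M(F_{p,q})$.

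Suppose $x=p/q$ and $M(x)$ are finite. The M\"obius transformation
$\iota_{M(x)}\circ M\circ\iota_x^{-1}$ fixes $\infty$, so it is a similarity, and
its ratio is $\lim_{z\to x}|z-x|/|M(z)-M(x)|=1/|M'(x)|$. It carries the strip of
$F_{p,q}$, which has width $q^2$, to the strip of $M(F_{p,q})$. Thus
\begin{equation}\label{eq:width}
 \kappa\bigl(M(F_{p,q})\bigr)=|q|^2/|M'(p/q)| .
\end{equation}
Apart from possibly $M(F_{1,0})$, the disks counted by $N_I(T)$ therefore
correspond to the pairs $\pm(p,q)$ of primitive vectors in $\sqrt T\,\Omega$,
where
\begin{equation}\label{eq:Omega}
 \Omega=\{(p,q): q\ne0,\ M(p/q)\in I,\ |q|^2<|M'(p/q)|\}.
\end{equation}
The spherical derivative $|M'(x)|(1+|x|^2)/(1+|M(x)|^2)$ is bounded, by
compactness of the Riemann sphere. Since $I$ is bounded, it follows that
$|p|^2+|q|^2=|q|^2(1+|p/q|^2)$ is bounded on $\Omega$. The right side of
\eqref{eq:width} is a quadratic form in $(p,q)$, so $\partial\Omega$ lies in a
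conic and finitely many lines. Substituting $p=xq$, we get
\[
 \operatorname{area}(\Omega)=\int_{M^{-1}(I)}\int_{q^2<|M'(x)|}|q|\,dq\,dx
 =\int_{M^{-1}(I)}|M'(x)|\,dx=|I| .
\]
Now apply Lemma~\ref{lem:prim} and divide by $2$.
\end{proof}

\subsection{The Poisson Kernel}
Fix any finite point $\xi_0\in C_0$, and for $z\in C_\eps$ put
\[
 K_\eps(z)=\frac{\eps+b_0\eps^2/2}{|z-\xi_0|^2}.
\]

\begin{lemma}\label{lem:poisson}
For every bounded arc $I$,
\begin{equation}\label{eq:identity}
 |\p_0(I)\cap C_\eps|=\int_{C_\eps}N_I\bigl(K_\eps(z)\bigr)\,|dz| .
\end{equation}
Moreover,
\begin{equation}\label{eq:mass}
 \int_{C_\eps}K_\eps\,|dz|=\pi(1+b_0\eps),\qquad
 \int_{C_\eps}\min(K_\eps,1)\,|dz|=O(\sqrt\eps).
\end{equation}
\end{lemma}

\begin{proof}
For $\xi\in C_0$, $n=n(\xi)$ and $z\in C_\eps$ we have
\[
 b_0|z-\xi|^2+2\ip{z-\xi}{n}=2\eps+b_0\eps^2 .
\]
This is clear for a line. For a circle, whose center is $\xi-n/b_0$, expand
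$|z-\xi+n/b_0|^2=(1/b_0+\eps)^2$. So by \eqref{eq:disks}, a neighbor $D$ touching
at $\xi$ contains the point $z\in C_\eps$ if and only if
\begin{equation}\label{eq:level}
 \kappa(D)<\frac{\eps+b_0\eps^2/2}{|z-\xi|^2}.
\end{equation}
The rotation or translation along $C_0$ that takes $\xi$ to $\xi_0$ preserves
$C_\eps$. Hence $|D\cap C_\eps|=|\{z\in C_\eps:\kappa(D)<K_\eps(z)\}|$. Summing
over the disjoint disks $D$ of $\p_0(I)$ gives \eqref{eq:identity}.

For a line, the first integral in \eqref{eq:mass} is
$\int_\R\eps\,dx/(x^2+\eps^2)=\pi$. For a circle, $C_\eps$ has radius
$r=r_0(1+b_0\eps)$, the numerator of $K_\eps$ is $|r^2-r_0^2|/2r_0$, and
Poisson's integral is
$\int_{C_\eps}|z-\xi_0|^{-2}|dz|=2\pi r/|r^2-r_0^2|$. Finally, the arc
$\{K_\eps>t\}$ lies within $\sqrt{2\eps/t}$ of $\xi_0$, so it has length
$O(\sqrt{\eps/t})$. Integrating over $0<t<1$ gives the second estimate.
\end{proof}

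\subsection{Proof of Theorem~\ref{thm:circle}}\label{sec:proof}
Let $I$ be a bounded arc and $c=3|I|/\pi^2$. The function $N_I$ is finite and
nondecreasing, and it vanishes near $0$ because every $\kappa(D)$ is positive. So
by Lemma~\ref{lem:count}, for each $\delta>0$ there is an $A$ such that
\begin{equation}\label{eq:abel}
 |N_I(T)-cT|\le\delta T+A\min(T,1)\qquad\text{for all }T>0 .
\end{equation}
Put $T=K_\eps(z)$, integrate over $C_\eps$, and use Lemma~\ref{lem:poisson}.
Letting $\eps\to0$ and then $\delta\to0$, we obtain
\begin{equation}\label{eq:limit}
 \lim_{\eps\to0}|\p_0(I)\cap C_\eps|=\pi c=\frac3\pi\,|I| .
\end{equation}
If $C_0$ is a circle, the case $I=C_0$ says that $\mu_\eps(\p_0)\to3/\pi$.

For lines, and for proper subsets of $C_0$, it remains to discard edge effects.
Let $I$ be a bounded proper arc, and let $I^-\subset I\subset I^+$ be obtained by
slightly shortening and lengthening it at both ends. Fix $\eta>0$ and consider
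the neighbors that come within distance $1$ of $I$. For small $\eps$, each of
them meets $C_\eps$ only within $\eta$ of its point of tangency. This is trivial
for those of diameter at most $\eta$. The others are finite in number, by (P1)
and comparison of areas, and for each of them it follows from \eqref{eq:level}.
Taking $\eta$ small, we conclude that for all small $\eps$
\[
 \p_0(I^-)\cap C_\eps\ \subset\ \p_0\cap I_\eps\ \subset\ \p_0(I^+)\cap C_\eps .
\]
Hence $|\p_0\cap I_\eps|\to\frac3\pi|I|$ by \eqref{eq:limit}. The map
$\xi\mapsto\xi+\eps n(\xi)$ multiplies lengths by $1+b_0\eps$, so
\begin{equation}\label{eq:weak}
 \lim_{\eps\to0}\int_{C_0}\chi_{\p_0}\bigl(\xi+\eps n(\xi)\bigr)\,g(\xi)\,|d\xi|
 =\frac3\pi\int_{C_0}g(\xi)\,|d\xi|
\end{equation}
when $g$ is the indicator of a bounded arc. These indicators span a dense
subspace of $L^1(C_0)$, and $0\le\chi_{\p_0}\le1$. Thus \eqref{eq:weak} holds for
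all $g\in L^1(C_0)$, and in particular for the indicator of any set of finite
length. \qed

\subsection{Proof of Theorem~\ref{thm:horo}}\label{sec:horo}
Let $n=n(w_0)$ and $b_\eps=b_0/(1+b_0\eps)$. The inversion $\iota_{w_0}$ takes
$\p$ to another ACP and $D_0$ to the half-plane $\ip un<-b_0/2$. It takes
$\tilde C_\eps$ to the line $\ip un=-b_\eps/2$, which lies outside that
half-plane at distance $(b_0-b_\eps)/2\to0$. Since $|dz|=|du|/|u|^2$, the measure
$\tilde\mu_\eps$ becomes $g_\eps(x)\,dx$, where $x$ is the coordinate of $u$
orthogonal to $n$ and
\[
 g_\eps(x)=\frac{a_\eps}{\pi(x^2+a_\eps^2)},\qquad a_\eps=\frac{|b_\eps|}2 .
\]
As $b_0\neq0$, we have $g_\eps\to g_0$ in $L^1(\R)$. Now apply \eqref{eq:weak} to
the inverted packing, with $g=g_0$. \qed

\section{Sphere Packings}\label{sec:sphere}

The proofs of \eqref{eq:width}, \eqref{eq:identity} and \eqref{eq:level} do not
depend on the dimension. We keep their notation, with $|I|$ now denoting area and
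$|M'|$ the conformal scale factor of $M$. What changes is the lattice and the
power of $K_\eps$.

\subsection{The base packing}
Let $\OO=\Z[e^{2\pi i/3}]$. It is a Euclidean ring with six units, and a
triangular lattice of covolume $\sqrt3/2$ in $\C$. A coprime pair
$(p,q)\in\OO^2$, taken up to units, determines the \emph{Ford ball}
\[
 F_{p,q}=\{(z,h)\in\C\times\R:|qz-p|^2+|q|^2h^2<h\}.
\]
For $q\neq0$ it has diameter $|q|^{-2}$ and rests on $\C$ at $p/q$, while
$F_{1,0}=\{h>1\}$. Let $\gamma\in SL(2,\OO)$ have first column $(p,q)$. Under the
usual M\"obius action on the upper half-space, $\gamma^{-1}(z,h)$ has height
$h/(|qz-p|^2+|q|^2h^2)$. So $F_{p,q}=\gamma F_{1,0}$, and $SL(2,\OO)$ permutes
the Ford balls transitively.

\begin{lemma}\label{lem:ford3}
If the lower half-space, $F_{1,0}$, $F_{0,1}$ and $F_{1,1}$ are balls of an SSP,
then the neighbors of the plane $\C$ are exactly the Ford balls.
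\end{lemma}

\begin{proof}
Call a Ford ball \emph{good} if it is one of three mutually tangent Ford balls of
the packing. Thus $F_{1,0}$ is good. We claim that every Ford ball tangent to a
good ball $F$ is good. Moving the packing by $SL(2,\OO)$, we may assume
$F=F_{1,0}$. The Ford balls tangent to $F$ are then the balls of diameter $1$
resting at the points of $\OO$, and those at the two ends of some edge of this
lattice are in the packing. By (P2), applied to these two, $F$ and the lower
half-space, so are the balls at the third vertices of both triangles on that
edge. Passing from triangle to triangle proves the claim.

If $(p,q)$ is coprime and $q\ne0$, Euclidean division gives $p',q'\in\OO$ with
$pq'-qp'=1$ and $|q'|<|q|$. Then $F_{p',q'}$ touches $F_{p,q}$, so all Ford balls
are good by induction on $|q|^2$. There are no other neighbors, by the overlap
argument of Lemma~\ref{lem:ford}: the positive integer multiples of any $x\in\C$
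come arbitrarily close to $\OO$.
\end{proof}

\subsection{Spheres}
Take four mutually tangent spheres $S_0,\dots,S_3$ of the packing and send
$S_0\cap S_1$ to $\infty$. We get two parallel planes and two tangent spheres
between them, which a similarity puts in the position of Lemma~\ref{lem:ford3}.
So the neighbors of $S_0$ are the balls $M(F_{p,q})$, for some M\"obius
transformation $M$ of $\R^3\cup\{\infty\}$.

Let $I\subset S_0$ be a spherical cap, a whole sphere, or a round disk in a
plane, and define $\Omega\subset\C^2$ by \eqref{eq:Omega}. It is bounded as
before. Its boundary lies in finitely many real quadrics, because $1/|M'(x)|$ is
either constant or proportional to $|x-M^{-1}(\infty)|^2$. Its volume is
\[
 \int_{M^{-1}(I)}\int_{|q|^2<|M'(x)|}|q|^2\,dq\,dx
 =\frac\pi2\int_{M^{-1}(I)}|M'(x)|^2\,dx=\frac\pi2|I|,
\]
where $dq$ and $dx$ denote area. Let $a(R)R^4$ be the number of nonzero vectors
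of $\OO^2$ in $R\Omega$. Then $a$ is bounded and tends to
$\frac43\cdot\frac\pi2|I|$. Since $\Omega$ is invariant under scalars of modulus
$1$, M\"obius inversion over the nonzero ideals $(k)$ of $\OO$ shows that
$R\Omega$ contains $R^4\sum_{(k)}\mu_\OO(k)|k|^{-4}a(R/|k|)$ coprime pairs. Here
\[
 \sum_{(k)}\frac{\mu_\OO(k)}{|k|^4}=\frac1{\zeta_\OO(2)}=\frac6{\pi^2L},
 \qquad L=1-\frac1{2^2}+\frac1{4^2}-\frac1{5^2}+\cdots,
\]
by the factorization $\zeta_\OO(s)=\zeta(s)L(s,\chi_{-3})$ of the Dedekind zeta
function. Take $R=\sqrt T$ and divide by the six units. Dominated convergence
gives
\[
 \lim_{T\to\infty}\frac{N_I(T)}{T^2}
 =\frac16\cdot\frac6{\pi^2L}\cdot\frac43\cdot\frac\pi2|I|=\frac{2|I|}{3\pi L}.
\]

In place of \eqref{eq:mass} we have
\[
 \int_{S_\eps}K_\eps^2=\pi(1+b_0\eps)^2,\qquad
 \int_{S_\eps}\min(K_\eps^2,1)=O(\eps).
\]
For a plane the first formula reads
$\int_{\R^2}\eps^2(|x|^2+\eps^2)^{-2}dx=\pi$. For a sphere $S_\eps$ of radius $r$
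it follows from
\[
 \int_{S_\eps}\frac1{|z-\xi_0|^4}
 =\int_{-1}^1\frac{2\pi r^2\,dt}{(r^2+r_0^2-2rr_0t)^2}
 =\frac{4\pi r^2}{(r^2-r_0^2)^2}.
\]
The second holds because $\{K_\eps^2>t\}$ has area $O(\eps/\sqrt t)$.

Now use \eqref{eq:identity} and the bound
$|N_I(T)-cT^2|\le\delta T^2+A\min(T^2,1)$, with $c=2|I|/(3\pi L)$, in place of
\eqref{eq:abel}. This gives
\[
 \lim_{\eps\to0}|\p_0(I)\cap S_\eps|=\frac2{3L}\,|I| .
\]
Edge effects are discarded as in \S\ref{sec:proof}, using slightly smaller and
larger concentric caps or disks $I^\pm$. Indicators of caps or disks span a dense
subspace of $L^1(S_0)$, so \eqref{eq:weak} holds on $S_0$ with $2/(3L)$ in place
of $3/\pi$. In particular $\nu_\eps(\p_0)\to2/(3L)$.

It remains to rewrite the constant. An ideal tetrahedron with dihedral angles
$\theta_1,\theta_2,\theta_3$ has volume
$\frac12\sum_{j=1}^3\sum_{m\ge1}m^{-2}\sin2m\theta_j$ \cite[Lemma~2]{Milnor}.
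With all $\theta_j=\pi/3$ this gives $V_T=\frac{3\sqrt3}4L$, that is,
$\frac2{3L}=\frac{\sqrt3}{2V_T}$.

\subsection{Horospheres}
Invert at the fixed point of tangency, as in \S\ref{sec:horo}. The measure
$\tilde\nu_\eps$ becomes the measure with density
$\pi^{-1}a_\eps^2(|x|^2+a_\eps^2)^{-2}$ on a plane approaching the image of
$S_0$. These densities converge in $L^1(\R^2)$, so the analogue of
\eqref{eq:weak} just proved gives $\tilde\nu_\eps(\p_0)\to\frac{\sqrt3}{2V_T}$.
This completes the proof of Theorem~\ref{thm:sphere}. \qed

\end{document}
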